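\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{df}{Definition}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\partial\overline{\partial}}
\newcommand{\jbar}{\bar{\jmath}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\mom}{\mathcal{PM}}
\newcommand{\tmom}{\widetilde{\mathcal{PM}}}
\newcommand{\Cb}{C_b^{\infty}}
\newcommand{\scal}{\mathbf{s}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{\textbf{Geodesics and uniqueness for K\"ahler metrics of Poincar\'e type: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
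\maketitle

\begin{abstract}
Let $D$ be a simple normal crossing divisor in a compact K\"ahler manifold $X$. Auvray proved that any two Poincar\'e type metrics in the same class on $X\setminus D$ are joined by approximate geodesics with uniformly bounded complex Hessian. He deduced that the class contains at most one metric of constant scalar curvature when $K_X[D]$ is ample. We give a short proof of both theorems. The geodesic estimates come from the maximum principle with a single barrier. Uniqueness comes from Bochner's inequality for an explicit volume form, and needs neither a Calabi--Yau theorem nor weak limits.
\end{abstract}

\section*{Introduction}

On a compact K\"ahler manifold, the $K$-energy is convex along smooth geodesics of the space of potentials \cite{mab}. This suggests that its critical points, the metrics of constant scalar curvature, are essentially unique. Chen \cite{chen} constructed approximate geodesics and used them to prove uniqueness when the canonical bundle is ample. Auvray \cite{auv} extended both results to metrics with cusps along a divisor. The purpose of this article is to reprove Auvray's two theorems by a much shorter route.

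Let $(X,\omega_X)$ be a connected compact K\"ahler manifold of dimension $m$, let $D=\sum_j D_j$ be a divisor with simple normal crossings, and put $M=X\setminus D$. Choose defining sections $\sigma_j$ of the line bundles $[D_j]$, and hermitian metrics such that $\rho_j:=-\log|\sigma_j|^2\geq1$. For $a_j>0$ and $\lambda$ large,
\begin{equation}\label{model}
 \omega=\omega_X-i\ddbar\uu,\qquad \uu=\sum_j a_j\log(\lambda+\rho_j),
\end{equation}
is a K\"ahler form on $M$ with a cusp along each $D_j$. We write $\Cb$ for the smooth functions and tensors which are bounded, along with all their covariant derivatives, with respect to $\omega$.

\begin{df}
Let $\tmom$ be the set of smooth real functions $v$ on $M$ such that $v=O(1+\uu)$, $dv\in\Cb$, and $\omega+i\ddbar v\geq c\,\omega$ for some $c>0$. The forms $\omega+i\ddbar v$, $v\in\tmom$, are the metrics of Poincar\'e type in the class $[\omega_X]$. They make up the space $\mom$.
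\end{df}

This is the space of \cite{auv}, with $\omega$ as base point; another base point only translates the potentials. For a path $v=(v_t)$ of potentials we set $\omega_t=\omega+i\ddbar v_t$. A dot denotes $\partial_t$, and $|\cdot|_t$ is the norm given by $\omega_t$. Geodesics of the Mabuchi metric are the solutions of $\ddot v=|\partial\dot v|_t^2$.

\begin{thrm}\label{thmA}
Let $v_0,v_1\in\tmom$ and $\Xi=(1-t)v_0+tv_1$. Let $\mu=e^h\omega^m$ with $h\in\Cb$. For each $\eps\in(0,1]$ there is a path $v=v^\eps$ from $v_0$ to $v_1$ in $\tmom$ such that $v-\Xi\in\Cb(M\times[0,1])$ and
\begin{equation}\label{epsgeo}
 \big(\ddot v-|\partial\dot v|_t^2\big)\,\omega_t^m=\eps\mu .
\end{equation}
With $C$ independent of $\eps$, it satisfies
\begin{equation}\label{bounds}
 |v-\Xi|+|\dot v-\dot\Xi|+|dv|_\omega+|\ddot v|+|d\dot v|_\omega+|i\ddbar v|_\omega\leq C .
\end{equation}
As $\eps$ decreases to $0$, the paths $v^\eps$ increase to a continuous geodesic from $v_0$ to $v_1$, the equation being understood in the sense of currents.
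\end{thrm}

\begin{thrm}\label{thmB}
If $K_X[D]$ is ample, then $\mom$ contains at most one metric of constant scalar curvature.
\end{thrm}

These are Theorems 1 and 2 of \cite{auv}, where $\mu$ is the volume form of the base point. We keep the general plan of \cite{chen,auv}: solve \eqref{epsgeo} by continuity, then integrate the second variation of the $K$-energy. Three changes remove most of the work.

First, we estimate $\omega_t$ before anything else of positive order, since its boundary values are prescribed. The gradient bound then follows from linear theory, and the bound on $\ddot v$ from the barrier already in hand. The blow-up analysis of \cite{chen,auv} is not needed. Neither is the real Hessian estimate which \cite{auv} adapts from \cite{blo}.

Second, the proofs in \cite{chen,auv} take $\mu$ to be the volume form of a metric with negative Ricci form in the given class. In \cite{auv} this metric is built from a Calabi--Yau theorem on $M$, a weighted $\ddbar$-lemma and an induction on the crossings of $D$. But the argument only sees $\mu$, and a volume form with negative Ricci form can be written down. We neither use nor reprove those auxiliary results.

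Third, let $V$ be the gradient of $\dot v$ and let $f=\mu/\omega_t^m$. In \cite{chen,auv} one takes weak limits of $V$, $f^{-1}V$ and $\log f$, and shows by truncation that the limit of $V$ is holomorphic. We instead apply Bochner's inequality to $f^{-\theta}V$ for small $\theta>0$. For two metrics of constant scalar curvature this gives directly
\[
 \|d(v_1-v_0)\|_{L^1}^2\leq C\,(\eps^{2\theta}+\theta^2).
\]

Several ingredients are due to others. He \cite{he} showed, on compact manifolds and for a general $\mu$, that $\omega_t$ can be estimated separately from $\ddot v$; see also \cite{chenhe}. The computation we use for this is that of Aubin and Yau \cite{aub,yau}, carried out on the product. Barriers built from a subsolution are due to Guan \cite{guan}, following \cite{ckns}. The reduction to a real uniformly elliptic equation is Y.~Wang's \cite{wang}, and the volume form is that of Carlson and Griffiths \cite{cg}. What is new, to our knowledge, is the use of this volume form in \eqref{epsgeo}, the argument with $f^{-\theta}V$, and the resulting economy of the whole proof. We quote only linear elliptic theory \cite{gt}, the local Evans--Krylov estimate stated in section \ref{higher}, and the continuity of the Monge--Amp\`ere operator under locally uniform limits \cite{bt}.

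Ampleness can be dropped if uniqueness is understood up to automorphisms. In the compact case this is proved in \cite{bb} through the convexity of the $K$-energy along weak geodesics; see also \cite{clp}. For Poincar\'e type metrics, see Xu \cite{xu} and the work of Xu and Zheng reported in \cite[\S1.2]{yao}. We do not recover these results.

Part \ref{space} collects the geometry of $\omega$ and two integral formulas. Part \ref{MA} proves Theorem \ref{thmA}. Part \ref{vol} gives the volume form, and part \ref{uniq} proves Theorem \ref{thmB}.

\section{The space of metrics}\label{space}

For a form $\beta=i\beta_{j\bar k}\,dz^j\wedge d\bar z^k$ we write $\beta(W,\overline W)=\beta_{j\bar k}W^j\overline{W^k}$. The Ricci form of a volume form $\nu$ is $\Ric(\nu)=-i\ddbar\log\nu$. Along a path we put $\tr_t=\tr_{\omega_t}$, $\Delta_t=\tr_t i\ddbar$, $\Ric_t=\Ric(\omega_t^m)$ and $\scal_t=\tr_t\Ric_t$. Thus $\scal_t$ is half the Riemannian scalar curvature.

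\subsection{The model metric and quasi-coordinates}\label{quasi}

The facts in this section are standard \cite{kob,ty}. Each $i\ddbar\rho_j$ extends smoothly to $X$, and
\[
 -i\ddbar\log(\lambda+\rho_j)=\frac{i\partial\rho_j\wedge\dbar\rho_j}{(\lambda+\rho_j)^2}-\frac{i\ddbar\rho_j}{\lambda+\rho_j}.
\]
For $\lambda$ large the last terms are absorbed by $\omega_X$. So in coordinates where $D=\{z_1\cdots z_k=0\}$, the form $\omega$ is mutually bounded with
\begin{equation}\label{cusp}
 \sum_{j\leq k}\frac{i\,dz_j\wedge d\bar z_j}{|z_j|^2\log^2|z_j|^2}+\sum_{j>k}i\,dz_j\wedge d\bar z_j .
\end{equation}

Take finitely many such unit polydiscs, with $k=0$ allowed, whose concentric polydiscs of radius $1/e$ cover $X$. Let $p\in M$ lie in one of the smaller polydiscs, number the components so that $D_j=\{z_j=0\}$ for $j\leq k$, and put $R_j=-\log|p_j|\geq1$. Define an immersion $\pi$ of the closed unit ball $\overline B\subset\C^m$ into $M$, with $\pi(0)=p$, by
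\[
 z_j=p_j\,e^{R_j\zeta_j/2}\quad(j\leq k),\qquad z_j=p_j+\zeta_j/2\quad(j>k).
\]
These maps are the \emph{quasi-coordinates}. For $j\leq k$ we have $-\log|z_j|^2=R_j(2-\operatorname{Re}\zeta_j)$ and $dz_j/z_j=R_j\,d\zeta_j/2$. Hence, uniformly in $p$:
\begin{itemize}
 \item the form \eqref{cusp} pulls back to a form mutually bounded with the euclidean one;
 \item the functions $z_j$, and $\log\big((\lambda+\rho_j)/R_j\big)$ for $j\leq k$, are bounded in every $C^l(\overline B)$.
\end{itemize}
It follows that $d\uu\in\Cb$, and that $\pi^*\omega=i\ddbar\Phi_\pi$ with $\Phi_\pi$ uniformly bounded in every $C^l(\overline B)$. In particular $\omega$ has bounded curvature, and $\Cb$ consists of the tensors whose pull-backs are uniformly bounded in every $C^l$. H\"older norms are also defined through these pull-backs.

The function $\uu$ is nonnegative and proper, and $1+\uu$ is integrable by \eqref{cusp}. Therefore $\int_M d\alpha=0$ for every $(2m-1)$-form $\alpha$ with $|\alpha|+|d\alpha|=O(1+\uu)$. To see this, multiply $\alpha$ by $\gamma(\uu/l)$, where $\gamma$ is a cut-off function, and let $l\to\infty$. This justifies every integration by parts below.

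\subsection{Two classical integral formulas}

For a vector field $W$ of type $(1,0)$ and a volume form $\nu$, set
\[
 \dv_\nu W=\partial_jW^j+W^j\partial_j\log\nu,\qquad Q(W)=\partial_{\bar k}W^j\;\overline{\partial_{\jbar}W^k}.
\]
The function $Q(W)$ is real and involves no metric. In a unitary frame of \emph{any} K\"ahler metric it reads $\sum b_{jk}\overline{b_{kj}}$, where $b$ is the matrix of $\dbar W$. So $Q(W)\leq|\dbar W|^2$. Equality holds if $W$ is the $(1,0)$-gradient of a function, because $b$ is then symmetric.

\begin{lem}[Bochner's identity]\label{bochner}
If $W$ and $\log(\nu/\omega^m)$ are in $\Cb$, then
\[
 \int_M|\dv_\nu W|^2\,\nu=\int_M\big(Q(W)+\Ric(\nu)(W,\overline W)\big)\,\nu .
\]
\end{lem}

\begin{proof}
The vector field $Z^j=\overline{W^k}\,\partial_{\bar k}W^j$ is globally defined, and the product rule gives
\[
 \dv_\nu Z=Q(W)+\Ric(\nu)(W,\overline W)+\overline W(\dv_\nu W).
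\]
Integrate against $\nu$. The left side contributes $0$, and the last term contributes $-\int|\dv_\nu W|^2\nu$.
\end{proof}

The next formula is Mabuchi's second variation of the $K$-energy.

\begin{lem}\label{second}
Let $v$ be a path with $v-\Xi\in\Cb(M\times[0,1])$ and $\omega_t\geq c\,\omega$. Then the mean value $\overline\scal$ of $\scal_t$ against $\omega_t^m$ does not depend on $t$. If $V$ is the $(1,0)$-gradient of $\dot v$ for $\omega_t$, then
\[
 \frac{d}{dt}\int_M\dot v\,(\overline\scal-\scal_t)\,\omega_t^m
 =\int_M\Big(|\dbar V|_t^2+\big(\ddot v-|V|_t^2\big)(\overline\scal-\scal_t)\Big)\omega_t^m .
\]
\end{lem}

\begin{proof}
We have $\dot v=O(1+\uu)$, and all its derivatives are bounded, so we may differentiate under the integral sign. Now
\[
 \scal_t\,\omega_t^m=m\Ric_t\wedge\,\omega_t^{m-1},\qquad \partial_t\omega_t=i\ddbar\dot v,\qquad \partial_t\Ric_t=-i\ddbar\Delta_t\dot v .
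\]
So $\omega_t^m$ and $\scal_t\omega_t^m$ have exact $t$-derivatives, which gives the first claim. Integrating by parts,
\begin{align*}
 \int_M\dot v\,\partial_t(\omega_t^m)&=-\int_M|V|_t^2\,\omega_t^m,\\
 -\int_M\dot v\,\partial_t(\scal_t\omega_t^m)
 &=\int_M(\Delta_t\dot v)^2\omega_t^m+m(m-1)\int_M i\partial\dot v\wedge\dbar\dot v\wedge\Ric_t\wedge\,\omega_t^{m-2}\\
 &=\int_M\big((\Delta_t\dot v)^2-\Ric_t(V,\overline V)+\scal_t|V|_t^2\big)\,\omega_t^m .
\end{align*}
For $\nu=\omega_t^m$ we have $\dv_\nu V=\Delta_t\dot v$. By Lemma \ref{bochner}, the first two terms of the last line integrate to $\int|\dbar V|_t^2\,\omega_t^m$.
\end{proof}

\section{The Monge--Amp\`ere equation on the product $M\times\Sigma$}\label{MA}

\subsection{The theorem and its meaning for paths}

Let $\Sigma=\{w\in\C:0\leq w+\bar w\leq1\}/i\mathbb Z$ and $t=w+\bar w$. Put
\[
 Y=M\times\Sigma,\qquad n=m+1,\qquad \hat\omega=\omega+i\,dw\wedge d\bar w .
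\]
As charts on $Y$ we use the quasi-coordinates together with $w$. Following \cite{sem}, we view a path $v$ as a function on $Y$ which is \emph{invariant}, that is, independent of $\operatorname{Im}w$. The form $\Omega_v=\omega+i\partial_Y\dbar_Yv$ has matrix
\begin{equation}\label{matrix}
 \begin{pmatrix}(\omega_t)_{j\bar k}&\partial_j\dot v\\ \partial_{\bar k}\dot v&\ddot v\end{pmatrix},
 \qquad\text{so that}\qquad
 \frac{\Omega_v^n}{\hat\omega^n}=\big(\ddot v-|\partial\dot v|_t^2\big)\frac{\omega_t^m}{\omega^m}.
\end{equation}
We call $v$ \emph{admissible} if it is invariant, $v-\Xi$ lies in $\Cb(Y)$ and vanishes on $\partial Y$, and $\Omega_v\geq c\,\hat\omega$ for some $c>0$.

\begin{thm}\label{thmMA}
For each $\eps\in(0,1]$, the equation $\Omega_v^n=\eps e^h\hat\omega^n$ has exactly one admissible solution $v^\eps$. The function $v^\eps-\Xi$, its differential on $Y$, and the form $\Omega_{v^\eps}$ are bounded independently of $\eps$. As $\eps$ decreases to $0$, the $v^\eps$ increase and converge locally uniformly on $Y$. The limit $v$ has boundary values $v_0,v_1$, and satisfies $0\leq\Omega_v\leq C\hat\omega$ and $\Omega_v^n=0$ in the sense of currents.
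\end{thm}

By \eqref{matrix}, this contains Theorem \ref{thmA}.

Admissible paths exist. Indeed, for $\Xi_A=\Xi-At(1-t)$ the entries of \eqref{matrix} are $(1-t)\omega_0+t\omega_1$, the bounded form $\partial(v_1-v_0)$ and its conjugate, and $2A$. So $\Xi_A$ is admissible for all $A$ at least some $A_0$, and $\inf_Y\Omega_{\Xi_A}^n/\hat\omega^n\to\infty$ as $A\to\infty$.

\subsection{The maximum principle and the linear problem}

\begin{lem}\label{max}
Let $\Omega\in\Cb(Y)$ be a K\"ahler form with $\Omega\geq c\,\hat\omega$, and let $L=\tr_\Omega i\partial_Y\dbar_Y$.
\begin{itemize}
 \item[(a)] Let $F$ be $C^2$ and bounded above. If $F\leq0$ on $\partial Y$ and $LF\geq0$ on $\{F>0\}$, then $F\leq0$.
 \item[(b)] For $0<\alpha<1$, the map $L:C_0^{2,\alpha}(Y)\to C^\alpha(Y)$ is an isomorphism, where the index $0$ means vanishing on $\partial Y$.
\end{itemize}
\end{lem}

\begin{proof}
The function $L\big(t(1-t)\big)=-2\tr_\Omega(i\,dw\wedge d\bar w)$ is bounded above by a negative constant, and $L\uu$ is bounded. So for $N$ large, $b=\uu+Nt(1-t)$ is nonnegative and proper, and $Lb<0$. If $F$ were positive somewhere, then for small $\delta>0$ the function $F-\delta b$ would attain a positive maximum. This would happen at an interior point of $\{F>0\}$, where $L(F-\delta b)>0$, which is impossible. This proves (a), and injectivity in (b).

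Given $G\in C^\alpha$, solve $LF_l=G$ with zero boundary values on a smooth compact domain of $Y$ containing $\{\uu\leq l\}$. The usual maximum principle gives $|F_l|\leq C\,t(1-t)\sup|G|$. By the interior and boundary Schauder estimates in the charts, a subsequence converges to a solution in $C_0^{2,\alpha}(Y)$.
\end{proof}

If $\Omega$ and $G$ are invariant, then so is the solution, by uniqueness.

\subsection{Uniform estimates}

\begin{prop}\label{apriori}
Let $H\in\Cb(Y)$ be invariant, with $H\leq\kappa$ and $|\nabla H|+|\nabla^2H|\leq\kappa$. Let $v$ be an admissible solution of $\Omega_v^n=e^H\hat\omega^n$. Then $v-\Xi$, its differential on $Y$, and $\Omega_v$ are bounded in terms of $\kappa$, $v_0$, $v_1$ and $\omega$ only.
\end{prop}

\begin{proof}
All constants below depend only on these data. Write $\Omega=\Omega_v$, let $L$ be its Laplacian, and put $T=\tr_\Omega\hat\omega$. Indices $j,k$ refer to $M$, and indices $a,b$ to $Y$.

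\medskip\noindent\emph{Step 1: the barrier.}
Fix $A\geq A_0$ so large that $\underline\Omega=\Omega_{\Xi_A}$ satisfies $\underline\Omega^n\geq4^ne^\kappa\hat\omega^n$, and set $\psi=v-\Xi_A$. The inequality of arithmetic and geometric means gives $\tr_\Omega\underline\Omega\geq4n$. Hence
\begin{equation}\label{barrier}
 L\psi=n-\tr_\Omega\underline\Omega\leq-n-\tfrac12\tr_\Omega\underline\Omega\leq-c\,(1+T).
\end{equation}
Lemma \ref{max} gives $\psi\geq0$. Since $\ddot v>0$, we also have $v\leq\Xi$. Thus
\begin{equation}\label{C0}
 0\leq\psi\leq At(1-t).
\end{equation}
The convex function $t\mapsto v-\Xi$ therefore has slope at least $-A$ at $0$ and at most $A$ at $1$. So $|\dot v-\dot\Xi|\leq A$.

Applying Lemma \ref{max} to $F-C-(C/c)\psi$, and using \eqref{barrier} and \eqref{C0}, we obtain the following principle.
\begin{itemize}
 \item[$(*)$] If $F$ is bounded above, $F\leq C$ on $\partial Y$, and $LF\geq-C(1+T)$ on $\{F>0\}$, then $F\leq C'$.
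\end{itemize}
We shall also use that, for any holomorphic coordinate $z$ on $Y$,
\begin{equation}\label{twice}
 L(\Omega_{z\bar z})=\Omega^{a\bar b}\partial_z\partial_{\bar z}\Omega_{a\bar b}=\partial_z\partial_{\bar z}\log\det(\Omega_{a\bar b})+\|\partial_z\Omega\|^2 .
\end{equation}
Here $\|\partial_z\Omega\|$ is the norm of the matrix $(\partial_z\Omega_{a\bar b})$ with respect to $\Omega$. The first equality holds because $\Omega$ is closed.

\medskip\noindent\emph{Step 2: the directions of $M$.}
Let $\tau=\tr_\omega\omega_t=\omega^{j\bar k}\Omega_{j\bar k}$. We compute at a point, in normal coordinates for $\omega$. The second derivatives of $\omega^{j\bar k}$ are curvature terms, so \eqref{twice} and the equation give
\[
 L\tau\geq-CT\tau-C+\sum_j\|\partial_j\Omega\|^2 .
\]
Moreover $\partial_a\tau=\sum_j\partial_j\Omega_{a\jbar}$. By Cauchy--Schwarz,
\[
 |\partial_Y\tau|_\Omega^2\leq\Big(\sum_j\Omega_{j\jbar}^{1/2}\,\|\partial_j\Omega\|\Big)^2\leq\tau\sum_j\|\partial_j\Omega\|^2 .
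\]
Hence $L\log\tau\geq-CT-C/\tau$. On $\partial Y$ the function $\tau$ is determined by $v_0$ and $v_1$. So $(*)$ applies to $\log\tau$ and gives $\omega_t\leq C\omega$.

Now $\psi_t$ and $\tr_\omega i\ddbar\psi_t$ are bounded on $M$, uniformly in $t$. The interior gradient estimate for linear equations, in quasi-coordinates, gives $|d\psi_t|_\omega\leq C$.

\medskip\noindent\emph{Step 3: the boundary.}
Pull everything back to $\overline B\times\Sigma$ by a quasi-coordinate map, and let $\xi$ be one of the real coordinate vector fields of $B$. Differentiating the equation, with $\Omega_{a\bar b}=\underline\Omega_{a\bar b}+\psi_{a\bar b}$, gives
\[
 |L(\xi\psi)|=\big|\xi\log\det(\Omega_{a\bar b})-\Omega^{a\bar b}\,\xi\underline\Omega_{a\bar b}\big|\leq C(1+T).
\]
Also $0\leq L|\zeta|^2\leq CT$, and $|\xi\psi|\leq C_1$ by Step 2. By \eqref{barrier}, for $C_2$ large the two functions
\[
 \pm\,\xi\psi-C_1|\zeta|^2-C_2\psi
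\]
are $L$-subharmonic. They are nonpositive on $\partial B\times\Sigma$, and also on $B\times\partial\Sigma$, where $\psi=\xi\psi=0$. Hence they are nonpositive everywhere. At $\zeta=0$, this and \eqref{C0} give $|\xi\psi|\leq C_2At(1-t)$. Therefore $|d\dot v|_\omega\leq C$ for $t=0,1$. By \eqref{matrix},
\begin{equation}\label{vtt}
 \ddot v=|\partial\dot v|_t^2+e^H\omega^m/\omega_t^m .
\end{equation}
Since $\omega_0$ and $\omega_1$ are fixed, it follows that $\ddot v\leq C$ on $\partial Y$.

\medskip\noindent\emph{Step 4: the direction of $\Sigma$.}
Taking $z=w$ in \eqref{twice} gives $L\ddot v\geq\ddot H\geq-C$. So $\ddot v\leq C$ by $(*)$. The positive form $\Omega$ now has bounded trace $\tau+\ddot v$, and is therefore bounded.
\end{proof}

\subsection{Higher order estimates}\label{higher}

We use the Evans--Krylov estimate in the following local form. See \cite[Theorems 6.6 and 8.1]{cc} for the interior, and \cite{kry} and \cite[Theorem 1.2 and \S1.1]{ss} for the boundary.

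\begin{quote}
\emph{Let $\mathcal F$ be a concave, uniformly elliptic function of real symmetric matrices, with $\mathcal F(0)=0$. Let $U$ be a unit ball or half-ball, and let $u\in C^2(\overline U)$ solve $\mathcal F(D^2u)=G$. In the case of a half-ball let $\phi$ be the restriction of $u$ to the flat face; otherwise let $\phi=0$. Then}
\[
 \|u\|_{C^{2,\alpha}(\frac12U)}\leq C\big(\|u\|_{C^0}+\|G\|_{C^1}+\|\phi\|_{C^3}\big),
\]
\emph{where $\alpha\in(0,1)$ and $C$ depend only on the dimension and the ellipticity constants.}
\end{quote}

\begin{prop}\label{Ck}
Let $H$ range over a bounded set of invariant functions in $\Cb(Y)$. Then the admissible solutions of $\Omega_v^n=e^H\hat\omega^n$ satisfy a uniform bound $\Omega_v\geq c\,\hat\omega$, and $v-\Xi$ stays bounded in $\Cb(Y)$.
\end{prop}

\begin{proof}
The form $\Omega_v$ is bounded above by Proposition \ref{apriori}, and its determinant is bounded below. So $\Omega_v\geq c\,\hat\omega$. In the chart given by $\pi$, put
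\[
 u=\Phi_\pi+\pi^*v-\Xi(\pi(0),t).
\]
The last term is affine in $t$, hence pluriharmonic, so $u$ is a potential of $\Omega_v$. It is uniformly bounded, and its values at $t=0,1$ are uniformly bounded in every $C^l$. For a uniform $\Lambda$, the inequality of arithmetic and geometric means gives
\[
 n\det(u_{a\bar b})^{1/n}=\min\big\{P^{a\bar b}u_{a\bar b}:\ P\text{ hermitian},\ \det P=1,\ \Lambda^{-1}\leq P\leq\Lambda\big\}.
\]
The right side is a concave, uniformly elliptic function of the real Hessian of $u$ (cf.\ \cite{wang}). The estimate above therefore bounds $v-\Xi$ in $C^{2,\alpha}(Y)$.

Finally, suppose that $v-\Xi$ is bounded in $C^{l,\alpha}$ with $l\geq2$. Schauder estimates for difference quotients along $M$, which vanish on $\partial Y$, bound its derivatives along $M$ in $C^{l,\alpha}$. Then \eqref{vtt} bounds $\ddot v$ in $C^{l-1,\alpha}$. So $v-\Xi$ is bounded in $C^{l+1,\alpha}$, and we conclude by induction.
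\end{proof}

The last paragraph also shows that an invariant solution with $v-\Xi\in C_0^{2,\alpha}$ and $\Omega_v\geq c\,\hat\omega$ is admissible.

\subsection{Proof of Theorem \ref{thmMA}}

Fix $\eps$. Put $H_0=\log(\Omega_{\Xi_{A_0}}^n/\hat\omega^n)$ and
\[
 H_r=(1-r)H_0+r(h+\log\eps),\qquad 0\leq r\leq1 .
\]
Consider the set of $r$ for which $\Omega_v^n=e^{H_r}\hat\omega^n$ has an admissible solution. It contains $0$. It is open by Lemma \ref{max}(b) and the implicit function theorem in the space of invariant $C_0^{2,\alpha}$ functions. It is closed by Proposition \ref{Ck} and the Arzel\`a--Ascoli theorem. So it contains $1$, and this gives $v^\eps$. The function $H_1=h+\log\eps$ satisfies the hypotheses of Proposition \ref{apriori} with $\kappa$ independent of $\eps$, which gives the uniform bounds.

Let $v,v'$ be admissible with $\Omega_v^n\geq\Omega_{v'}^n$, and let $L'$ be the Laplacian of $\Omega_{v'}$. Then
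\[
 L'(v-v')=\tr_{\Omega_{v'}}\Omega_v-n\geq0,
\]
so $v\leq v'$ by Lemma \ref{max}(a). This proves uniqueness, and monotonicity in $\eps$.

The functions $v^\eps-\Xi$ are uniformly bounded and uniformly Lipschitz, so their monotone limit is reached locally uniformly. The boundary values and the inequalities $0\leq\Omega_{v^\eps}\leq C\hat\omega$ pass to the limit. So does the equation, by \cite{bt}. \qed

\section{A volume form with negative Ricci form}\label{vol}

\begin{lem}[Carlson--Griffiths]\label{CG}
If $K_X[D]$ is ample, there is a volume form $\mu=e^h\omega^m$ with $h\in\Cb$ such that $\chi:=-\Ric(\mu)$ is mutually bounded with $\omega$.
\end{lem}

\begin{proof}
Choose a metric of positive curvature on $K_X[D]$. Together with the metrics on the $[D_j]$, it determines a smooth volume form $\mu_X$ on $X$ such that $\beta=-\Ric(\mu_X)+\sum_ji\ddbar\rho_j$ is a K\"ahler form on $X$. Set
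\[
 \mu=\frac{\mu_X}{\prod_j|\sigma_j|^2(\lambda'+\rho_j)^2},\qquad\text{so that}\qquad
 \chi=\beta-2\sum_ji\ddbar\log(\lambda'+\rho_j).
\]
The form $\chi$ is of type \eqref{model}, with $\beta$ in place of $\omega_X$. For $\lambda'$ large it is therefore mutually bounded with \eqref{cusp}, hence with $\omega$.

In quasi-coordinates, the density of $\mu$ is $\prod_{j\leq k}R_j^2/(\lambda'+\rho_j)^2$ times a fixed smooth positive function of $z$. By section \ref{quasi}, its logarithm is uniformly bounded in every $C^l$. So $h\in\Cb$.
\end{proof}

The class of $\beta$ need not be related to $[\omega_X]$. For this $\mu$, Lemma \ref{bochner} and the inequality $Q(W)\leq|\dbar W|^2$ give
\begin{equation}\label{coercive}
 \int_M\chi(W,\overline W)\,\mu\leq\int_M|\dbar W|^2\,\mu
\end{equation}
for every vector field $W\in\Cb$ of type $(1,0)$. The norm on the right may be taken with respect to any K\"ahler metric.

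\section{Uniqueness of constant scalar curvature metrics ($K_X[D]$ ample)}\label{uniq}

We now prove Theorem \ref{thmB}. Let $v_0,v_1\in\tmom$ be potentials of metrics of constant scalar curvature. Take $\mu$ and $\chi$ from Lemma \ref{CG}, and let $v=v^\eps$ be the path given by Theorem \ref{thmMA} for this $\mu$. Let $V$ be the $(1,0)$-gradient of $\dot v$ for $\omega_t$, and put $f=\mu/\omega_t^m$. For fixed $\eps$, both $V$ and $\log f$ are in $\Cb$. We abbreviate $\int_0^1\!\int_MF\,\mu\,dt$ to $\iint F$.

By \eqref{epsgeo} and \eqref{bounds}, we have $|V|_t^2+\eps f=\ddot v\leq C$ and $\omega_t\leq C\omega$. Since $\partial_{\bar k}\dot v=(\omega_t)_{j\bar k}V^j$, it follows that
\begin{equation}\label{pointwise}
 |V|_t^2\leq C,\qquad c\leq f\leq C/\eps,\qquad |d\dot v|_\omega^2\leq C\,\chi(V,\overline V).
\end{equation}
Here and below, the constants depend neither on $\eps$ nor on the exponent $\theta$ introduced in section \ref{concl}.

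\subsection{Chen's identity}

We have $\Ric_t=-\chi+i\ddbar\log f$ and $\mu=f\omega_t^m$. An integration by parts gives
\[
 -\int_M\scal_t\,\mu=\int_M\big(\tr_t\chi+|\partial\log f|_t^2\big)\,\mu .
\]
Integrate the formula of Lemma \ref{second} over $[0,1]$. The left side gives $0$, because $\scal_0=\scal_1=\overline\scal$. Using \eqref{epsgeo} and dividing by $\eps$, we find, as in \cite[\S6]{chen},
\begin{equation}\label{key}
 \iint\left(\frac{|\dbar V|_t^2}{\eps f}+|\partial\log f|_t^2+\tr_t\chi\right)=-\overline\scal\int_M\mu .
\end{equation}
The three terms on the left are nonnegative, and the right side does not depend on $\eps$.

\subsection{A small power of $f$, and conclusion}\label{concl}

Let $0<\theta\leq\frac1{2m}$ and $W=f^{-\theta}V$. By \eqref{pointwise},
\[
 f^{-2\theta}\leq C\qquad\text{and}\qquad f^{-2\theta}=\eps^{2\theta}\,\frac{(\eps f)^{1-2\theta}}{\eps f}\leq\frac{C\eps^{2\theta}}{\eps f}.
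\]
Hence
\begin{align*}
 |\dbar W|_t^2&\leq2f^{-2\theta}|\dbar V|_t^2+2\theta^2f^{-2\theta}|V|_t^2\,|\partial\log f|_t^2\\
 &\leq C\eps^{2\theta}\,\frac{|\dbar V|_t^2}{\eps f}+C\theta^2|\partial\log f|_t^2 .
\end{align*}
Apply \eqref{coercive} to $W$ at each time $t$, with the metric $\omega_t$. Together with \eqref{pointwise} and \eqref{key}, this gives
\[
 \iint f^{-2\theta}|d\dot v|_\omega^2\leq C\iint\chi(W,\overline W)\leq C\,(\eps^{2\theta}+\theta^2).
\]
On the other hand, $\tr_t\chi\geq m(\chi^m/\omega_t^m)^{1/m}\geq cf^{1/m}$ and $f^{2\theta}\leq1+f^{1/m}$. So \eqref{key} also gives $\iint f^{2\theta}\leq C$. Since $v_1-v_0=\int_0^1\dot v\,dt$, Cauchy--Schwarz yields
\[
 \left(\int_M|d(v_1-v_0)|_\omega\,\mu\right)^2\leq\left(\iint f^{2\theta}\right)\left(\iint f^{-2\theta}|d\dot v|_\omega^2\right)\leq C\,(\eps^{2\theta}+\theta^2).
\]
The left side depends on neither $\eps$ nor $\theta$. Letting $\eps\to0$ and then $\theta\to0$, we get $d(v_1-v_0)=0$. Hence $\omega_0=\omega_1$. \qed

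\end{document}
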